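# Fractal dimension of the potentials built from Riemann zeros, primes and random levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The even one-dimensional potentials fitted to the Riemann zeros and to the primes have been assigned fractal dimensions $1.5$ and $1.8$ on numerical evidence, and the difference has been attributed to level statistics. We treat the problem rigorously. An even potential with a given spectrum exists exactly when a cosine transform of the parity of the level count is locally integrable, and the two then have the same dimension. For the actual zeros and primes, we prove that in fixed units no box-counting exponent below $2$ holds uniformly in the number $N$ of fitted levels. We also prove that every dimension in $[1,2]$ occurs after adding $O(\sqrt T\log T)$ levels below height $T$. For random levels with counting function $E^{\beta+o(1)}$, including Poisson levels and levels with the full GUE correlations, the dimension is $\max(1,4-\beta)$ if $\beta>2$, and no even potential exists if $1\le\beta<2$. At $\beta=1$, the density of the zeros and primes, the $N$-level potential has height $N^{1/2+o(1)}$ and its rescaled graph has box-counting exponent $2$.

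## I. Introduction

Wu *et al.* [1] devised a numerical method for fitting a one-dimensional potential to $N$ prescribed levels. Wu and Sprung [2] applied it to the first 500 zeros of the Riemann zeta function and measured a fractal dimension $D=1.5$. Ramani, Grammaticos and Caurier [3] used the faster dressing transformation on levels with the nearest-neighbour spacing distribution (NNSD) of the Gaussian Unitary Ensemble (GUE). They argued that $D\to2$ as $N\to\infty$. Wu and Sprung replied [4] that those levels lacked the long-range correlations measured by the spectral rigidity $\Delta_3$.

Van Zyl and Hutchinson [5] compared the two methods and found that they agree. With up to 40000 levels they obtained $D=1.5$ for the zeros and $D=1.8$ for the primes, leaving open a slow drift of the second value towards $2$. They concluded that $D$ depends on both the NNSD and $\Delta_3$.

Later work has also been numerical. Schumayer, van Zyl and Hutchinson [6] found $1.458$ and $1.808$ with $10^5$ levels. Ujfalusi, Varga and Schumayer [7] gave evidence that for orthogonal-ensemble levels the limiting potential is nowhere continuous. Hayashi and Sakai [8] measured an effective exponent near $1.79$ for all three Gaussian ensembles and for unfolded zeros. Uniqueness of the even potential with a given infinite spectrum is a theorem of Borg and Marchenko (see [9]). We know of no theorem on the dimension.

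This leaves four questions. (i) Which feature of the levels decides whether the limiting potential exists, and how rough it is? (ii) Can the values $1.5$ and $1.8$ persist as $N\to\infty$? (iii) Do the NNSD and $\Delta_3$ determine $D$? (iv) What is $D$ for levels with the full GUE correlations, or with Poisson statistics?

Section II answers (i) and bounds from below the roughness forced by finitely many levels. Section III treats (ii) and (iii) for the actual zeros and primes, with no unproved hypothesis, and then answers (iv). We do not decide whether the unmodified zeros or primes are the spectrum of an even potential. Section IV returns to this point.

## II. Reconstructing the potential from a set of levels

Throughout, the levels $0<E_0<E_1<\cdots$ tend to infinity, and their counting function satisfies $n(\lambda)/\sqrt\lambda\to\infty$. A *potential* is a real even $V\in L^1_{\rm loc}(\mathbb R)$ such that $H=-d^2/dx^2+V$ is nonnegative on functions of compact support. Such an $H$ is in the limit-point case at infinity [10]. A hat denotes the Laplace transform, and $X\ll Y$ means $|X|\le CY$.

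### 1. Spectral data of an even potential

Let $\psi$ solve $H\psi=z\psi$ and be square integrable at $+\infty$. Then
$$G(z)=-\frac{\psi(0,z)}{\psi'(0,z)}=\int\frac{d\rho(\lambda)}{\lambda-z},$$
where $\rho$ is the Neumann spectral measure on the half-line. For $\lambda>0$ define $\sigma_V(\lambda)\in[-1,1]$ by $\arg G(\lambda+i0)=\frac\pi2(1-\sigma_V(\lambda))$.

Eigenfunctions are alternately even and odd, so the eigenvalues are alternately poles and zeros of $G$. If the spectrum begins with $E_0,\dots,E_j$, then $\sigma_V$ agrees on $(0,E_j)$ with the *parity function*
$$\sigma(\lambda)=(-1)^{n(\lambda)} .$$
The dressing transformation [3,5] produces the even reflectionless potential $V_N$ with bound states $E_0,\dots,E_{N-1}$ and limit $E_N$ at infinity [11]. Its $G$ is imaginary on $(E_N,\infty)$, so $\sigma_{V_N}=\sigma\mathbf 1_{(0,E_N)}$.

The exponential representation of Herglotz functions [9,12] gives
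$$\kappa G(-\kappa^2)=G(-1)\exp\Big[\frac12\int_0^\infty\sigma_V(\lambda)\Big(\frac1{\lambda+1}-\frac1{\lambda+\kappa^2}\Big)d\lambda\Big].\tag{1}$$
Write $Pf(z)=\pi^{-1}\int_0^\infty f(\lambda)\,\mathrm{Im}(\lambda-z)^{-1}d\lambda$ for the Poisson integral. Taking arguments in (1), we get for $\mathrm{Im}\,z>0$
$$\arg\frac{\psi'(0,z)}{\psi(0,z)}=\frac\pi2+\frac12\arg z+\frac\pi2P\sigma_V(z).\tag{2}$$

We use the Gelfand–Levitan theorem in the following form [13–15]. Let $\rho\ge0$ be a measure on $[0,\infty)$ with $\int d\rho/(1+\lambda)<\infty$. Suppose that $\int\varphi(y)\cos(\sqrt\lambda y)\,dy$ does not vanish $\rho$-almost everywhere for any nonzero compactly supported $\varphi\in L^2(0,\infty)$. Then $\rho$ is the Neumann spectral measure of a locally integrable $V$ if and only if, as distributions,
$$\int\cos(t\sqrt\lambda)\,d\rho(\lambda)=2\delta_0(t)+h(|t|),\tag{3}$$
with $h$ locally absolutely continuous and $h(0)=0$.

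In that case $V$ is unique. Put $f_x(y)=\frac12[h(x+y)+h(|x-y|)]$, and let $\mathcal F_x$ be the operator on $L^2(0,x)$ with kernel $f_y(y')$. Then
$$V(x)=2\frac{d}{dx}Q(x,x),\qquad Q(x,\cdot)=-(1+\mathcal F_x)^{-1}f_x .\tag{4}$$
Conversely $h(2x)=L(x,x)$, where $L$ is the kernel of the inverse transformation operator in characteristic coordinates. It is the continuous symmetric solution of
$$L(u,v)=-\frac12\int_0^uV-\frac12\int_0^vV-\int_0^u\!\!\int_0^vV(u'-v')L(u',v')\,dv'du'.\tag{5}$$

### 2. Existence and uniqueness

Define the even tempered distribution
$$W(x)=\int_0^\infty\sigma(\lambda)\cos(2x\sqrt\lambda)\,d\lambda .\tag{6}$$

**Theorem 1.** *A potential $V$ with spectrum $\{E_n\}$ exists if and only if $W\in L^1_{\rm loc}(\mathbb R)$. It is then unique, and $V-W$ is continuous. If $W$ is locally bounded, $V-W$ is locally Lipschitz.*

This is a form of the two-spectra problem [13]. It is close in spirit to the trace formula of Gesztesy and Simon [12], which concerns $x=0$, and to Simon's comparison of a potential with its $A$-amplitude [16].

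*Proof.* Put
$$U(t)=\int_0^\infty\frac{\sigma(k^2)\sin kt}{1+k^2}\,dk,\qquad b=U-U''.$$
Then $U$ is odd, bounded and continuous, and $W(x)=2b'(2x)$. When $\sigma_V=\sigma$, the exponent in (1) equals $(\kappa^2-1)\hat U(\kappa)$.

Fix $T>0$, and truncate locally integrable functions at $T$ before transforming them. Write $\equiv$ for equality up to $O(e^{-T'\kappa})$ as $\kappa\to+\infty$, for every $T'<T$. Two functions whose transforms are equal in this sense agree on $[0,T]$ [16, Appendix 2]. This has two consequences.

First, $\int\lambda^{-1}(1-\cos t\sqrt\lambda)\,d\rho$ has transform $G(-\kappa^2)/\kappa$. So (3) holds if and only if $\kappa G(-\kappa^2)\equiv1+\hat h$ for every $T$.

Second, $W\in L^1_{\rm loc}$ if and only if $(\kappa^2-1)\hat U\equiv c-\hat{\tilde b}$ for every $T$, for some constant $c$ and some locally absolutely continuous $\tilde b$ with $\tilde b(0)=0$. In that case $b=\tilde b$ on $[0,\infty)$ and $c=U'(0)$.

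The relation $1+\hat h\equiv e^{-\hat b}$ is solved by the Volterra convolution series
$$h=\sum_{j\ge1}\frac{(-b)^{*j}}{j!},\qquad b=\sum_{j\ge1}\frac{(-h)^{*j}}{j}.$$
Each series preserves local absolute continuity together with vanishing at $0$. So if $V$ exists, (1) shows that $W\in L^1_{\rm loc}$.

Conversely, let $W\in L^1_{\rm loc}$. Define $G$ by (1), with $\sigma_V=\sigma$ and $G(-1)=e^{-U'(0)}$. This is a meromorphic Herglotz function, positive on the negative axis, with poles $E_{2n}$ and zeros $E_{2n+1}$. It satisfies $\kappa G(-\kappa^2)\equiv1+\hat h$, so it is the Stieltjes transform of a measure $\rho$ obeying (3).

A nonzero entire function of exponential type has $O(R)$ zeros of modulus at most $R$, so it cannot vanish at every $\sqrt{E_{2n}}$. The Gelfand–Levitan theorem therefore supplies $V$, and its even extension has spectrum $\{E_n\}$. The condition $\kappa G(-\kappa^2)\to1$ fixes $G(-1)$, so $V$ is unique.

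Finally, write $b=-h+h*q$ with $q=h/2-h*h/3+\cdots$. Differentiating (5) along the diagonal gives
$$W(x)-V(x)=2\int_0^xV(y)L(x,x-y)\,dy+2(h'*q)(2x).$$
Both terms are continuous. If $W$ is locally bounded, then so is $V$. By (5), $L$, $h$ and $q$ are then locally Lipschitz, and hence so are both terms. ∎

### 3. Roughness forced by finitely many levels

Divide an interval $I$ into consecutive cells $I_j$ of length $\delta$, the last possibly shorter. For a continuous function $F$ put
$$\mathcal A(\delta)=\delta\sum_j\operatorname{osc}_{I_j}F .$$
This is essentially the area of the columns that cover the graph.

**Proposition 2.** *Fix $a>0$. Let $V$ be a potential whose spectrum begins with $E_0<E_1$. For large $K$ put*
$$\eta=(4/a)\log K,\qquad z=(\omega+i\eta)^2,\qquad K/2\le\omega\le K.\tag{7}$$
*Then $K|P\sigma_V(z)|\ll\|V\|_{L^1(0,a)}+K^{-1}$. If $V$ is continuous, then also, with $I=[0,a]$,*
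$$K|P\sigma_V(z)|\ll\mathcal A(\delta)+K^{-1}\qquad\big(1/(3K)\le\delta\le1\big).$$
*The constants depend only on $a$, $E_0$ and $E_1$.*

*Proof.* We prove the second bound. The first follows from the Riccati argument below with a single cell and $v_0=0$.

We begin by bounding $V$. Suppose $V-E_0\ge\mu^2$ on $[0,a]$, and let $\psi_0>0$ be the ground state. Then $\psi_0(x)/\cosh\mu x$ is nondecreasing on $[0,a]$. Take the odd trial function equal to $\psi_0(x)\min(2x/a,1)$ for $x>0$. It gives
$$E_1-E_0\le 4a^{-2}\cosh^{-2}(\mu a/2).$$
Hence $\min_IV\le C$. A trial function supported in $[-a,a]$ gives $\max_IV\ge-C$. Thus $|V|\le C+\mathcal A(\delta)/\delta$ on $I$.

Since $|P\sigma_V|\le1$, we may assume that $\mathcal A(\delta)$ is at most a small multiple of $K$. Then $|V|\le K^2/10$ on $I$.

Let $v_j$ be the value of $V$ at the left end of $I_j$, and let $k_j=\sqrt{z-v_j}$. We have $\mathrm{Re}\,k_j\ge K/4$, $|k_j|\le2K$ and $\mathrm{Im}\,k_j\ge\eta/4$. The function $m(x)=\psi'/\psi$ has positive imaginary part. So $r=(m-ik_j)/(m+ik_j)$ satisfies $|1-r|\le16$ on $I_j$. The Riccati equation $m'=V-z-m^2$ becomes
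$$r'=-2ik_jr+\frac{(V-v_j)(1-r)^2}{2ik_j}.$$
At the right end of $I_j$, the change from $k_j$ to $k_{j+1}$ alters $r$ by $O(K^{-2}\operatorname{osc}_{I_j}V)$. Integrating from $a$ down to $0$ gives
$$r(0)\ll e^{-\eta a/2}+\frac{\mathcal A(\delta)}K+\frac{\mathcal A(\delta)}{\delta K^2}\ll\frac1{K^2}+\frac{\mathcal A(\delta)}K .$$
Now $m(0)=ik_0(1+r(0))/(1-r(0))$, and $\arg k_0-\frac12\arg z\ll\eta|v_0|K^{-3}$. Comparison with (2) completes the proof. ∎

## III. Fractal dimension

Let $\mathcal N(\delta)$ be the least number of squares of side $\delta$ that cover the graph of $F$ over $I$. The box dimension is the limit of $\log\mathcal N(\delta)/\log(1/\delta)$ as $\delta\to0$. Counting by columns gives the first two inequalities below [17], and summing over neighbouring cells gives the third:
$$\tfrac13\mathcal A(\delta)\le\delta^2\mathcal N(\delta)\ll\mathcal A(\delta)+\delta,\qquad\int_{I\cap(I-v)}|F(x+v)-F(x)|\,dx\ll\Big(1+\frac{|v|}\delta\Big)\mathcal A(\delta).\tag{8}$$
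Adding a Lipschitz function changes $\mathcal A(\delta)$ by $O(\delta)$. By Theorem 1, a continuous $V$ therefore has the same dimension as $W$.

We use a standard Littlewood–Paley criterion.

**Lemma 3.** *Let $F$ be a tempered distribution and $\Gamma$ a Schwartz function of integral zero. For $K=2,4,8,\dots$ put $F_K=F*K\Gamma(K\,\cdot)$, and suppose that $F-\sum F_K$ is locally Lipschitz. Let $\gamma\ge0$. Suppose that on every compact interval $I$ we have $\sum\sup_I|F_K|<\infty$ and*
$$\sup_I\big(|F_K|+|F_K'|/K\big)\le K^{-\gamma+o(1)},\qquad\|F_K\|_{L^1(I)}\ge K^{-\gamma-o(1)}.$$
*Then $F$ is continuous, and its graph has dimension $\max(1,2-\gamma)$ over every interval.*

*Proof.* Splitting the sum at $K\approx1/\delta$ bounds the oscillation on a cell by $\delta^{\min(1,\gamma)-o(1)}$. This gives the upper bound.

For the lower bound, take $I'$ in the interior of $I$. Since $F$ is tempered and $\int\Gamma=0$, for $x\in I'$ and small fixed $v_0$ we have
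$$F_K(x)=\int_{|v|\le v_0}K\Gamma(Kv)[F(x-v)-F(x)]\,dv+O(K^{-B})$$
for every $B$. By (8), $\|F_K\|_{L^1(I')}\ll\mathcal A(\delta)+K^{-B}$ when $1/K\le\delta\le2/K$. Also $\mathcal N(\delta)\gg1/\delta$. ∎

### 1. The Riemann zeros and the prime numbers

Let $\Lambda=\{E_n\}$ be either the set of primes or the set of distinct positive ordinates of the nontrivial zeros. In both cases $T/\log T\ll n(T)\ll T\log T$, and $E_{n+1}\le4E_n$ for large $n$ [18]. The Riemann hypothesis is not needed.

**Theorem 4.** *Fix $a>0$. For infinitely many $N$, the graph of $V_N$ over $[0,a]$ satisfies*
$$\mathcal N(\delta)\gg\frac{\delta^{-2}}{(\log N)^2}\qquad\text{for all }E_N^{-1/2}\le\delta\le1.$$
*For the primes this holds for at least one of any two consecutive large $N$. In particular, no bound $\mathcal N(\delta)\le C\delta^{-D}$ with $D<2$ holds uniformly in $N$.*

*Proof.* Take $K=2\sqrt{E_N}$, and choose $z$ in (7) with $\mathrm{Re}\,z=E_N$. The functions $\sigma_{V_{N+1}}$ and $\sigma_{V_N}$ differ by $\pm\mathbf 1_{(E_N,E_{N+1})}$. With $g_N=\min(1,E_{N+1}-E_N)$, one of the two potentials therefore has
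$$K|P\sigma_V(z)|\gg g_N/\log N.$$
For the primes $g_N=1$. For the zeros $g_N\gg1/\log N$ infinitely often, because $n(T)\ll T\log T$. Apply Proposition 2 and (8). ∎

Reference [5] rescales the graph to a unit square before counting. If the heights of the graphs stay bounded, this cannot lower the count by more than a constant factor. So the values $1.5$ and $1.8$ cannot be uniform exponents of a bounded family of graphs.

The proof of Theorem 4 uses only the truncation at $E_N$, and it would apply to equally spaced levels too. The next result concerns infinite spectra.

**Theorem 5.** *For every $D\in[1,2]$ there is a continuous even potential with these properties. Its graph has dimension $D$ over every interval. Its spectrum consists of all of $\Lambda$ and a set of extra levels, of which $O(\log T)$ lie in each interval $[T,T+\sqrt T]$.*

There are only $O(\sqrt T\log T)$ extra levels below $T$. They meet a proportion $T^{-1/2+o(1)}$ of the windows of any fixed unfolded length, and each such window holds $O(\log T)$ levels in all. So the NNSD, the correlation functions and $\Delta_3$, averaged up to height $T$, change by $o(1)$. These statistics therefore place no restriction on $D$.

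*Proof.* The Hobby–Rice theorem [19] states that any $r$ real integrable functions on an interval are orthogonal to some $\pm1$-valued step function with at most $r$ sign changes. Apply it on $[j,j+1)$, for each $j\ge1$, to the functions
$$k\,\sigma(k^2)(k-j)^l,\qquad0\le l<r_j=\lceil\log(j+2)\rceil.$$
Together with the value $1$ on $[0,1)$, this defines a sign function $\vartheta(k)$.

Move the jumps of $\vartheta$ slightly so that their squares avoid $\Lambda$, changing $\vartheta$ on a set of measure at most $e^{-j}$ in $[j,j+1)$. Add these squares to $\Lambda$ to obtain $\Lambda'$. The parity function of $\Lambda'$ is $\vartheta(\sqrt\lambda)\sigma(\lambda)$.

The $j$th interval contributes $\int_j^{j+1}2k\,\vartheta(k)\sigma(k^2)\cos(2kx)\,dk$ to (6). Expand $\cos2kx$ and its $x$-derivative in powers of $k-j$. On $|x|\le a$, with $a\ge1$, the contribution has $C^1$ norm
$$\ll j^2(2a)^{r_j}/r_j!+j^2e^{-j}.$$
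This is summable, since $r_j!\ge(r_j/e)^{r_j}$. So the transform (6) of $\Lambda'$ is $C^1$, and Theorem 1 gives the case $D=1$.

For $1<D<2$ put $w_i=2^{-(2-D)i}$, and for $D=2$ put $w_i=2^{-\sqrt i}$. With $K=2^i$, the interval $[K^2,2K^2]$ contains $O(iK^2)$ points of $\Lambda'$. For large $i$ it therefore contains a closed interval $J_i$ of length $w_i$ that misses $\Lambda'$. Adding the endpoints of $J_i$ reverses the parity on $J_i$ only. This changes the transform by $F=\sum F_K$, where
$$F_K(x)=\pm2\int_{J_i}\cos(2x\sqrt\lambda)\,d\lambda .$$
We have $|F_K|+|F_K'|/K\ll w_i$, and $\|F_K\|_{L^1(I)}\gg w_i$ for large $i$. A smooth multiplier in $\sqrt\lambda/K$ that equals $1$ on $[1,\sqrt2]$ and is supported in $(1/\sqrt2,2)$ extracts $F_K$ from $F$. Lemma 3 with $\gamma=2-D$ and Theorem 1 finish the proof. ∎

### 2. Random levels

Let the unfolded spacings $s_0,s_1,\dots$ form a stationary sequence of positive random variables of mean one. We assume that their finite-dimensional laws are log-concave. We also assume that for finitely supported real $(a_n)$,
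$$\sum(a_{n+1}-a_n)^2\ll\operatorname{Var}\sum a_ns_n\ll\sum a_n^2 .\tag{9}$$
Put $u_n=s_0+\dots+s_n$ and $E_n=\Phi(u_n)$. Here $\Phi$ is a smooth increasing bijection of $[0,\infty)$ such that, for some $\beta\ge1$ and all large $u$,
$$\Phi(u)=u^{1/\beta+o(1)},\qquad u\Phi'\asymp\Phi,\qquad u^2|\Phi''|+u^3|\Phi'''|\ll\Phi .$$
Thus $n(E)=E^{\beta+o(1)}$. The smooth counting functions of the zeros and of the primes both give $\beta=1$.

The assumptions on the spacings are immediate for independent spacings with a log-concave density, such as the Poisson law or a Wigner surmise. They are also immediate for a lattice with independent uniform displacements in $[-\frac14,\frac14]$, whose $\Delta_3$ is bounded. The next lemma covers the GUE with all its correlations. Log-concavity and the Brascamp–Lieb inequality have been applied to such spacings before [20].

**Lemma 6.** *The successive spacings of the sine process, seen from one of its points, satisfy these assumptions.*

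*Proof.* These spacings are the limit in law [21] of the spacings $s_i=\theta_{i+1}-\theta_i$ of $n$ points on a circle of length $n$ with density proportional to $e^{-\mathcal H}$. Here
$$\mathcal H=-2\sum_{i<j}\log\ell_{ij},\qquad\ell_{ij}=\frac n\pi\Big|\sin\frac{\pi(\theta_i-\theta_j)}n\Big|,$$
and the points are labelled cyclically from a uniformly chosen one. The spacings are cyclically stationary with mean one.

Displacements $w_i$ of the points change the spacings by $v_i=w_{i+1}-w_i$, and
$$\mathcal H''(v,v)=2\sum_{i<j}\frac{(w_i-w_j)^2}{\ell_{ij}^2}\ge2\sum_i\frac{v_i^2}{s_i^2}.$$
So the law of the spacings is log-concave. In particular each $s_i$ has an exponential tail, uniformly in $n$. For $Y=\sum a_is_i$, the Brascamp–Lieb inequality [22] gives
$$\operatorname{Var}Y\le\tfrac12\sum a_i^2\,\mathbb Es_i^2\ll\sum a_i^2.$$

For the lower bound take $w_i=a_{i-1}-a_i$. The density vanishes to second order on the boundary of the simplex. Integration by parts therefore gives
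$$\operatorname{Cov}(Y,\partial_v\mathcal H)=\sum a_iv_i=\sum w_i^2,\qquad\mathbb E(\partial_v\mathcal H)^2=\mathbb E\,\mathcal H''(v,v).$$
The pair correlation is $1-[\sin\pi u/(n\sin(\pi u/n))]^2\ll\min(1,u^2)$ for $|u|\le n/2$. Hence $\mathbb E\sum_{j\ne i}\ell_{ij}^{-2}\ll1$, and so $\mathbb E\,\mathcal H''(v,v)\ll\sum w_i^2$. Cauchy–Schwarz now gives $\operatorname{Var}Y\gg\sum w_i^2$.

Log-concavity and both variance bounds pass to the limit. ∎

Every linear form $Y$ in the spacings is log-concave. If its standard deviation is $\varsigma>0$, then [23]
$$\Pr(|Y-\mathbb EY|>t\varsigma)\le e^{1-t},\qquad\Pr(|Y|\le t\varsigma)\le2t .\tag{10}$$

From now on $K$ runs through the powers of $2$, and
$$M=\Phi^{-1}(K^2)=K^{2\beta+o(1)},\qquad d=K^2/M,\qquad k(u)=\sqrt{\Phi(u)}.$$
We write $X\lesssim Y$ for $|X|\le K^{o(1)}Y$. The $o(1)$ may depend on the sample, but it is uniform in the other variables.

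Fix $a$ and a large constant $C_0$. Almost surely, for all intervals of integers $J\subset[0,C_0M]$,
$$\sum_{n\in J}(s_n-1)\lesssim|J|^{1/2},\qquad\sum_{n\in J}(-1)^ns_n\lesssim|J|^{1/2}.\tag{11}$$
Almost surely also, for $J\subset[M/C_0,C_0M]$ and $|x|\le a$,
$$\sum_{n\in J}(-1)^ns_ne^{2ixk(n)}\lesssim|J|^{1/2}.\tag{12}$$
Indeed, the mean in (12) is $\ll1+|J|K/M\lesssim|J|^{1/2}$. For the fluctuations, use (9) and (10) with $t=(\log K)^2$. Then take a union bound over $J$ and over a polynomially fine grid of $x$, and apply the Borel–Cantelli lemma. In particular $s_n\lesssim1$ and $u_n-n\lesssim M^{1/2}$.

The next lemma replaces a piece of (6) by a linear form in the spacings.

**Lemma 7.** *Let $\chi$ be smooth, and put $\alpha(u)=\Phi'(u)\chi(k(u)/K)$ and $f(u)=\alpha(u)e^{2ixk(u)}$. Almost surely, for $J$ and $x$ as in (12),*
$$\sum_{n\in J}(-1)^n\Big[\int_{E_{n-1}}^{E_n}\chi(\sqrt\lambda/K)e^{2ix\sqrt\lambda}d\lambda-s_nf(n)\Big]\lesssim dK,\qquad\sum_{n\in J}(-1)^ns_nf(n)\lesssim dM^{1/2}.$$

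*Proof.* For $u\asymp M$ and $j\le2$ we have $\alpha^{(j)}\ll dM^{-j}$ and $k^{(j)}\ll KM^{-j}$. The second bound follows from (12) by partial summation.

The integral equals $\int_{u_{n-1}}^{u_n}f=s_nf(u_n)+O(s_n^2dK/M)$, and these errors sum to $\lesssim dK$. It remains to bound $\sum_Jy_ng_n$, where $y_n$ is the summand in (12) and
$$g_n=\Psi(n,u_n-n),\qquad\Psi(v,w)=\alpha(v+w)e^{2ix[k(v+w)-k(v)]}-\alpha(v).$$
We have $\Psi(v,0)=0$, $\partial_w\Psi\ll dK/M$ and $\partial_v\Psi\ll|w|dK/M^2$. By (11),
$$g_n\lesssim dKM^{-1/2},\qquad g_n-g_{n'}\lesssim(dK/M)|n-n'|^{1/2}.$$

We now bisect $J$ repeatedly, as in Young's theory of integration [24]. Freezing $g$ at the left end of $J$ gives a term $\lesssim dK$. Splitting a block of length $l$, and refreezing $g$ on its right half, adds a term $\lesssim(dK/M)l^{1/2}\cdot l^{1/2}$. So each of the $O(\log M)$ generations contributes $\lesssim dK$. ∎

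### 3. Dependence on the mean density

**Theorem 8.** *If $\beta>2$, then almost surely $\{E_n\}$ is the spectrum of a continuous even potential whose graph has dimension*
$$D=\max(1,\,4-\beta)$$
*over every interval. If $1<\beta<2$, then almost surely no potential has spectrum $\{E_n\}$.*

*Proof.* Take a smooth dyadic partition of unity $\chi(\sqrt\lambda/K)$, with $\chi$ supported in $[\frac12,2]$. Let $W_K$ be the corresponding pieces of (6). They have the form required in Lemma 3, and $W-\sum W_K$ is entire. Note that
$$dM^{1/2}=K^{2-\beta+o(1)},\qquad dK=K^{3-2\beta+o(1)}.$$
The second quantity is smaller by a power of $K$, because $\beta>1$. Lemma 7, applied to $\chi(v)$ and to $v\chi(v)$, gives
$$|W_K|+|W_K'|/K\lesssim K^{2-\beta}\quad\text{on }[-a,a].$$

Now let $I$ be a compact interval with $0\notin I$. For $x\in I$, Lemma 7 approximates $W_K(x)$ by $Y(x)=\sum(-1)^ns_n\mathrm{Re}f(n)$. The signs alternate and $f'\ll dK/M=o(d)$. So (9) gives
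$$\operatorname{Var}Y(x)\gg\sum\big(\mathrm{Re}f(n)+\mathrm{Re}f(n+1)\big)^2\gg d^2M .$$
By (10), $|Y(x)|<K^{-\varepsilon}dM^{1/2}$ with probability $O(K^{-\varepsilon})$. By Fubini's theorem and Markov's inequality, the probability that this happens on half of $I$ is also $O(K^{-\varepsilon})$. This is summable over $K$. So almost surely, for all such $I$ with rational endpoints,
$$\|W_K\|_{L^1(I)}\ge K^{2-\beta-o(1)}.$$

If $\beta>2$, apply Lemma 3 with $\gamma=\beta-2$, and then Theorem 1. If $\beta<2$, these norms are unbounded. They would be bounded if $W$ were locally integrable, so Theorem 1 excludes a potential. ∎

### 4. The density of the zeros and primes

**Theorem 9.** *Let $\beta=1$ and fix $a>0$. The following hold almost surely.*

*(a) Every potential whose spectrum begins with $E_0,\dots,E_{N-1}$ has $\|V\|_{L^1(0,a)}\ge N^{1/4-o(1)}$. In particular, no potential has spectrum $\{E_n\}$.*

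*(b) The oscillation of $V_N$ on $[0,a]$ is $N^{1/2+o(1)}$. If its graph over $[0,a]$ is rescaled to the unit square, then*
$$\mathcal N(\delta)=\delta^{-2}N^{o(1)}\qquad\text{uniformly for }E_N^{-1/2}\le\delta\le1 .$$

Part (a) applies to every fitting method that returns an even potential. Part (b) concerns the counting procedure of [5].

*Proof.* Choose $K$ with $2K^2\le E_{N-1}<8K^2$. Then $K=N^{1/2+o(1)}$ and $d=K^{o(1)}$.

*Step 1: upper bounds for the parity function.* Let $R$ be a primitive of $\sigma(\Phi(u))$. By (11),
$$R(u)-R(u')\lesssim(1+|u-u'|)^{1/2}\qquad(u,u'\ll M).\tag{13}$$
Partial summation on dyadic ranges gives the first bound below. Lemma 7 with $\chi=1$, summed over dyadic ranges, gives the second. For $0\le\lambda<\lambda'$, $|x|\le a$ and every $\varepsilon>0$,
$$\int_\lambda^{\lambda'}\sigma\ll(1+\lambda')^\varepsilon(1+\lambda'-\lambda)^{1/2},\qquad\int_0^\lambda\sigma(\mu)e^{2ix\sqrt\mu}d\mu\ll(1+\lambda)^{1/2+\varepsilon}.\tag{14}$$

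*Step 2: a lower bound.* We claim that for each small $\varepsilon>0$, and $z$ as in (7),
$$|P\sigma(z)|\ge K^{-1/2-\varepsilon}\quad\text{for all }\omega\in[K/2,K]\text{ outside a set of measure }o(K).\tag{15}$$

Take an integer $m$ with $K^2/5\le\Phi(m)\le1.1K^2$. Put $d_m=\Phi'(m)$, $y=2\eta k(m)$ and $p(t)=y/[\pi(t^2+y^2)]$. For $|t|\le K^2/10$ let $u(t)=\Phi^{-1}(E_m+t)$ and $j=\lfloor t/d_m\rfloor$.

Between $u_m$ and $u(t)$ we have $\Phi'-d_m\lesssim(|t|+K)/K^2$. Together with (11), this gives
$$u(t)-u_{m+j}\lesssim(1+|t|)^{1/2}+|t|(|t|+K)/K^2 .$$
Partial summation and (13) then yield
$$\int_{E_m}^{E_m+t}\sigma-d_m[R(u_{m+j})-R(u_m)]\lesssim(1+|t|)^{1/4}+|t|/K .$$
Integrate this against $-p'(t)$, and use $R(u_n)-R(u_{n-1})=(-1)^ns_n$. The boundary terms and the range $|t|>K^2/10$ contribute $\lesssim1/K$. We obtain
$$P\sigma(E_m+iy)-Y_m\lesssim K^{-3/4},\qquad Y_m=\sum_{|n-m|\le K^2/(10d_m)}(-1)^ns_n\,d_m\,p\big(d_m(n-m)\big).$$

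The coefficients of $Y_m$ are deterministic, and (9) gives $\operatorname{Var}Y_m\gg d_m/y=K^{-1+o(1)}$. Apply (10), Markov's inequality and Borel–Cantelli. For all large $K$, we have $|Y_m|\ge2K^{-1/2-\varepsilon}$ for all but a fraction $K^{-\varepsilon/2}$ of the indices $m$. Since all gaps are $\lesssim1$, the exceptional intervals $[E_m,E_{m+1}]$ have total length $o(K^2)$.

If $\mathrm{Re}\,z\in[E_m,E_{m+1}]$, then $z-(E_m+iy)\lesssim1$. The gradient of $P\sigma$ there is $O(1/y)$. This proves (15).

Changing $\sigma$ above $E_{N-1}$ changes $P\sigma(z)$ by $\lesssim1/K$. Part (a) now follows from Proposition 2.

*Step 3: comparison of $V_N$ with its linear part.* Put
$$b(t)=\int_0^{\sqrt{E_N}}\sigma(k^2)\sin kt\,dk,\qquad W^N(x)=2b'(2x).$$
By (14) and partial summation, $b\lesssim1$ on $[0,2a]$ and $W^N\lesssim K$ on $[0,a]$. We shall show that
$$V_N-W^N\lesssim K^{1/2}\quad\text{on }[0,a].\tag{16}$$

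By (1), the function $h$ belonging to $V_N$ satisfies
$$1+\hat h=\kappa G(-\kappa^2)=e^{-\hat b},\qquad\hat b(\kappa)=\frac12\int_0^{E_N}\frac{\sigma(\lambda)\,d\lambda}{\lambda+\kappa^2}.$$
On the line $\kappa=1+i\omega$ we have $|\lambda+\kappa^2|\gg1+|\omega|+|\lambda-\omega^2|$. Integrate by parts and use (14), with the primitive based at $\omega^2$ for the first bound below and at $0$ for the second. This gives
$$|\hat b|+|\hat h|\ll(1+|\omega|)^{-1/2+\varepsilon}\ \text{ uniformly in }N,\qquad|\hat b|+|\hat h|\lesssim K\omega^{-2}\ \text{ for }|\omega|\ge6K.\tag{17}$$
Now $\hat h+\hat b\ll|\hat b|^2$ and $2\hat b+2\hat h-\hat h^2\ll|\hat b|^3$. Fourier inversion therefore gives, on $[0,2a]$,
$$h\lesssim1,\qquad(2b+2h-h*h)'\lesssim K^{1/2}.\tag{18}$$
Extend $h$ by zero to $t<0$. Then (17) also gives $\|e^{-t}h\|_{H^{1/2+\varepsilon}}\lesssim K^{1/2+\varepsilon}$.

Identify $L^2(0,x)$ with the even functions on $(-x,x)$. Then $\mathcal F_x$ is half the sum of convolution with $h$, restricted to this interval, and its adjoint. Up to the smooth weights $e^{\pm y}$, this convolution is the Fourier multiplier $\hat h(1+i\omega)$. We draw two conclusions.

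First, by (17), $\mathcal F_x$ maps $H^{-1/2+\varepsilon}$ to $L^2$ with bounded norm. Multiplication by the indicator of an interval is uniformly bounded on $H^{-1/2+\varepsilon}$ [25]. Since $\partial_xf_x=\frac12[h'(x+y)+h'(x-y)]$ on $(-x,x)$ and $\varepsilon$ is arbitrary,
$$\|\mathcal F_x\partial_xf_x\|_2\lesssim K^{1/2}.\tag{19}$$

Second, by (14) and (17), the multipliers converge uniformly as $N\to\infty$ to a function that vanishes at infinity. So $\mathcal F_a$ converges in norm to a compact operator $\mathcal F^\infty$. By (3),
$$\langle\varphi,(1+\mathcal F_a)\varphi\rangle=\int\Big|\int_0^a\varphi(y)\cos(\sqrt\lambda y)\,dy\Big|^2d\rho(\lambda).$$
The mass of $\rho$ at each $E_{2n}$ tends to a positive limit, by (1) and the convergence of $\int^\infty\sigma(\lambda)(\lambda-E_{2n})^{-1}d\lambda$. The zero-counting argument of Theorem 1 then shows that $1+\mathcal F^\infty$ is positive definite. By compactness it is bounded below by a positive constant.

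Hence $\|(1+\mathcal F_x)^{-1}\|\ll1$ for all $x\le a$ and all large $N$. Writing $Q_x=Q(x,\cdot)$, we get from (4) and (18) that $\|Q_x\|_2\lesssim1$ and $Q(x,x)\lesssim1$.

Differentiating (4) gives $(1+\mathcal F_x)\partial_xQ_x=-\partial_xf_x-Q(x,x)f_x$. Use this in the derivative of $Q(x,x)=-\frac12h(2x)-\langle f_x,Q_x\rangle$. The result is
$$V_N=-2h'(2x)+2Q(x,x)^2-4\langle\partial_xf_x,Q_x\rangle .$$
Now insert $Q_x=-f_x-\mathcal F_xQ_x$ and the identity $4\langle\partial_xf_x,f_x\rangle=\frac12h(2x)^2+(h'*h)(2x)$. We find
$$V_N-W^N=-(2b+2h-h*h)'(2x)+\tfrac12h(2x)^2+2Q(x,x)^2+4\langle\mathcal F_x\partial_xf_x,Q_x\rangle .$$
By (18) and (19), this proves (16). In particular $V_N\lesssim K$ on $[0,a]$.

*Step 4: counting boxes.* Take $\kappa=\eta-i\omega$, so that $-\kappa^2=z$. Then
$$\int_0^\infty W^Ne^{-2\kappa x}dx=\kappa\hat b(\kappa),\qquad\mathrm{Im}\,\hat b(\kappa)=\tfrac\pi2P\sigma_{V_N}(z).$$
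Put $\Delta(x)=W^N(x+1/K)-W^N(x)$. Since $|W^N|\le E_N$ everywhere and $e^{-\eta a}=K^{-4}$,
$$\int_0^{a/2}\Delta(x)e^{-2\kappa x}dx-(e^{2\kappa/K}-1)\kappa\hat b(\kappa)\lesssim1 .$$
For $K/2\le\omega\le K$ we have $|e^{2\kappa/K}-1|\gg1$. By (15) and Plancherel's theorem, $\int_0^{a/2}\Delta^2\ge K^{2-o(1)}$. As $\Delta\lesssim K$ on this interval, it follows that $\int_0^{a/2}|\Delta|\ge K^{1-o(1)}$.

By (16), the same bound holds for the increments of $V_N$. So (8) gives, for $V_N$ on $[0,a]$,
$$\mathcal A(a\delta)\ge K^{1-o(1)}\qquad(E_N^{-1/2}\le\delta\le1).$$
The case $\delta=1$, together with $V_N\lesssim K$, shows that the oscillation of $V_N$ is $K^{1+o(1)}$. Dividing by it and using (8), we get $\mathcal N(\delta)\ge\delta^{-2}K^{-o(1)}$ for the rescaled graph. The bound $\mathcal N(\delta)\ll\delta^{-2}$ is trivial. ∎

## IV. Summary and Discussion

Theorem 1 answers question (i). The local roughness of an even potential is carried by the parity of the level count, that is, by alternating sums of the gaps. Theorem 4 answers (ii) negatively for the actual zeros and primes, in fixed units. Theorem 5 answers (iii) negatively: spectra that contain every zero, and share the NNSD and $\Delta_3$ of the zeros, realize every dimension from $1$ to $2$.

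For question (iv), the dimension depends only on the mean density throughout our class of random spectra, which runs from Poisson levels to a perturbed lattice. Near energy $K^2$ there are $M$ gaps of size $K^2/M$, and their alternating sum has size $K^2/\sqrt M=K^{2-\beta+o(1)}$. This is the origin of $D=4-\beta$. A true dimension $3/2$ would require about $E^{5/2}$ levels below $E$.

At $\beta=1$ the fitted potentials diverge, as the computations of [7] indicated for a related ensemble. Their rescaled graphs have the exponent $2$ proposed in [3], and the long-range GUE correlations invoked in [4,5] do not lower it. These statements are asymptotic and do not predict the slope measured at a given finite $N$. We have not treated the borderline case $\beta=2$.

The existence of an even potential for the unmodified zeros or primes remains open. If all zeros are simple and lie on the critical line, then $\sigma=-\operatorname{sgn}Z$, where $Z$ is Hardy's function. Theorem 1 then reduces the question to the local integrability of $\int_0^\infty\operatorname{sgn}Z(\lambda)\cos(2x\sqrt\lambda)\,d\lambda$. Theorem 5 shows that limiting local statistics alone cannot rule such a potential out.

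We end with a heuristic remark that is not used above. The primitive of $Z$ contains a term of size $T^{1/4}$ that changes sign when $\sqrt{T/2\pi}$ increases by one [26]. If $\operatorname{sgn}Z$ inherits this component, the fitted potentials should develop spikes at the odd multiples of $\sqrt{\pi/8}\approx0.627$. Such spikes are absent from the random model, and they may account for the jumps at fixed positions reported in [5].
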